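# Weighted Vertex Cover in Subexponential Time for Arbitrary Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shachnai and Zehavi solve Weighted Vertex Cover in time $O^*(1.381^s)$, or $O^*(1.363^s)$ with exponential space, where $s$ is the smallest size of a vertex cover of weight at most $W$. We give a deterministic $O^*(2^{o(s)})$ algorithm with no restriction on the magnitude or precision of the weights. We obtain the same bound for Weighted $d$-Hitting Set and Weighted Edge Dominating Set. The algorithms call the subexponential #3-SAT algorithm from the 2026 refutations of the Exponential Time Hypothesis. Our main contribution is a reduction that removes the weights: minimizing any linear function over the satisfying assignments of a circuit reduces, in subexponential time, to unweighted counting for circuits of linear size.

## 1. Introduction

In Weighted Vertex Cover (WVC), Weighted $d$-Hitting Set (W$d$HS) and Weighted Edge Dominating Set (WEDS), we seek a solution of weight at most $W$. As in Shachnai and Zehavi [1], weights are at least 1, and $s$ is the minimum size of a solution of weight at most $W$. If there is none, $s$ is the smaller of $W$ and the number of available vertices (edges, for WEDS). Thus $s\le W$. The notation $O^*$ hides factors polynomial in the input length.

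### Previous results

For unrestricted weights, the best bounds we know are in the table below. Those of [1] for WVC improved on Niedermeier and Rossmanith [2] and on Fomin, Gaspers and Saurabh [3]. In the table, $t$ is the minimum size of a vertex cover.

| Problem | Previous bound | This paper |
|---|---|---|
| WVC | $1.363^s$; $1.381^s$ in polynomial space [1] | $2^{o(s)}$ |
| WVC | $1.347^W$ [1] | $2^{o(W)}$ |
| WVC, maximum degree 3 | $1.402^t$ [4] | $2^{o(t)}$ |
| W3HS | $2.168^s$ [1] | $2^{o(s)}$ |
| WEDS | $2.315^s$ [1] | $2^{o(s)}$ |

In October 2026, independent preprints by OpenAI [5] and Anthropic [6] refuted the Exponential Time Hypothesis (ETH) with subexponential algorithms for #3-SAT. See [7, 8] for accounts and [9] for machine-checked consequences. We use only the following sparse form, as a black box.

**Theorem A** ([5, 6]). *A deterministic algorithm counts the satisfying assignments of a 3-CNF formula with $N$ variables and $M$ clauses in time $2^{o(N+M)}$.*

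It is already known that this makes *unweighted* Vertex Cover subexponential in the solution size [10]. Polynomially bounded integer weights can be built into a formula with linear overhead [11, Lemma A.1].

General weights cannot be treated in this way. There are $2^{\Theta(n^2)}$ threshold functions of $n$ variables but only $2^{O(n\log n)}$ circuits of linear size, so the weight constraint does not fit in the formula. Counting solutions by their exact weight includes Subset Sum as a special case. To our knowledge, no subexponential algorithm was known for any problem in the table with unrestricted weights.

### New results

Weights are rationals written in binary, of any length. Section 2 explains the extension to real weights.

**Theorem 1.** *Consider WVC, WEDS, or W$d$HS for a fixed $d$, with arbitrary nonnegative weights. Given $k$, a deterministic algorithm finds a minimum-weight solution among those of size at most $k$, or reports that there is none, in time $O^*(2^{o(k)})$. Consequently, all three problems can be solved in time $O^*(2^{o(s)})$.*

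The second statement follows from the first by trying $k=0,1,2,\dots$. The first is stronger than the guarantee in [1], where the output may have more than $k$ elements. The third row of the table follows because a graph of maximum degree 3 has at most $4t$ non-isolated vertices. Taking $k=n$ also solves Maximum Weight Independent Set on $n$-vertex graphs in time $O^*(2^{o(n)})$.

Theorem 1 comes from a general result. Circuits have fan-in two, and their size counts both inputs and gates.

**Theorem 2.** *Given a circuit of size $S$ accepting a nonempty set $F\subseteq\{0,1\}^n$, and any $w\in\mathbb Q^n$, a deterministic algorithm finds $x\in F$ minimizing $w\cdot x$ in time $O^*(2^{o(S)})$.*

**Scope.** Our reductions are unconditional, and the running times follow from them by Theorem A. Some such input is necessary, since Theorem 1 contradicts ETH even for unit weights. The algorithms use subexponential space. They therefore improve the $1.363^s$ bound in both time and space, but the polynomial-space bounds of [1] only in time. The hidden constants are very large. We do not treat Max Internal Out-Branching, the fourth problem of [1].

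### The idea

Suppose that a vector $a$ is a sum of $c$ nearly optimal points of $F$. Then, in *every* way of writing $a$ as a sum of $c$ points of $F$, every summand is nearly optimal. The set of possible summands is described by $c$ copies of the circuit and does not mention the weights.

We keep $2^{\varepsilon n}$ such sets, one of which contains an optimum. On each set the weights lie in a short interval, so exact moments give a finer estimate of the minimum (Section 3). Using these estimates, we find new sums that halve the error, and then compress them to a short list (Section 4). The new sets are again described in terms of the original circuit. Thus neither the list nor the circuits grow from round to round.

The outer loop is a form of weight scaling. Fixing sums one block of coordinates at a time is inspired by Blum, Kalai and Wasserman [12], and Lemma 5 is in the spirit of Ruzsa's covering lemma.

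## 2. Conventions

**Constants.** Fix a rational $\varepsilon\in(0,1)$. A *constant*, including one hidden in $O(\cdot)$, may depend on $\varepsilon$ but not on the instance. We prove running times $O^*(2^{\kappa\varepsilon S})$ and $O^*(2^{\kappa\varepsilon k})$, where $\kappa$ and the degree of the polynomial factor do not depend on $\varepsilon$. The algorithms are computable from $\varepsilon$. Run the one for $\varepsilon=2^{-j}$ with a $2^{-j}$ share of the time, for all $j\ge1$, and stop when the first finishes. This gives a single algorithm with the claimed $2^{o(\cdot)}$ bound.

**Weights.** For Theorem 2, add unused inputs of weight zero so that $n$ equals the original size $S$. The circuit then has size $O(n)$.

Frank and Tardos [13] compute, in polynomial time, from $w\in\mathbb Q^n$ an integer vector $\bar w$ with entries of $O(n^3)$ bits such that $\operatorname{sign}(w\cdot z)=\operatorname{sign}(\bar w\cdot z)$ for all $z\in\{-1,0,1\}^n$. This preserves the minimizers. In Sections 3–5 we therefore assume that $w$ is integral with $O(n^3)$-bit entries.

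Their algorithm needs only arithmetic, comparisons, and rounding of normalized numbers to polynomially many bits. Elsewhere we only add and compare the input weights. So our results also hold for real weights on a real RAM.

**Queries.** A *query* asks for the number of satisfying assignments of a circuit of size $O(n)$. Introducing one variable per gate gives a 3-CNF formula of size $O(n)$ with the same count. By Theorem A, a query takes time $O(2^{\varepsilon n})$.

**Succinct sets.** Let $\rho$ be a constant. A set $Z\subseteq\{0,\dots,\rho\}^n$ is *succinct* if it is given by a circuit $\Gamma$ of size $O(n)$ as
$$Z=\{z:\ \Gamma(z,u)=1\text{ for some }u\}.$$
By fixing input bits one at a time, $O(n)$ queries find an element of $Z$ or show that $Z$ is empty.

Write $Z^{(r)}$ for the set of sums of $r$ elements of $Z$, with repetition allowed and $Z^{(0)}=\{0\}$. If $Z$ is succinct and $r$ is constant, then $Z^{(r)}$ is succinct: use $r$ copies of $\Gamma$ and $n$ adders of constant size. Prescribing the values of some coordinates also preserves succinctness.

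For nonempty $Z$, write $\min_Z w$ for the least value of $w\cdot z$ on $Z$. The *spread* of $Z$ is the difference between the greatest and least values.

## 3. Estimating a minimum from moments

The first lemma is known [11, Lemma A.1]. We include its short proof.

**Lemma 3.** *A weighted sum of $O(n)$ input bits, with given nonnegative integer coefficients bounded by $n^{O(1)}$, can be computed by a circuit of size $O(n)$, constructible in polynomial time.*

*Proof.* Write the coefficients in a base that is a power of two between $\sqrt n$ and $2\sqrt n$. There are $O(1)$ digit positions. For each position, group the inputs by their digit and count the ones in each group. A group of $g$ bits can be counted with $O(g)$ gates, so this takes $O(n)$ gates in total. The counts are then combined by $O(\sqrt n)$ multiplications and additions of $O(\log n)$-bit numbers, using $O(\sqrt n\log^2n)$ gates. ∎

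The error in the next lemma is relative to the spread, which may be exponentially smaller than the weights.

**Lemma 4.** *Let $\eta\in(0,1]$ be a constant. Suppose we are given a nonempty succinct set $Z$ and a positive integer $\Lambda$ of $O(n^3)$ bits that bounds its spread. With polynomially many queries and polynomial additional time, we can compute a number $\operatorname{est}(Z)$ such that*
$$\min_Zw-\eta\Lambda\le\operatorname{est}(Z)\le\min_Zw.$$

*Proof.* Find $z_0\in Z$ and put $b=w\cdot z_0+\Lambda$. Then $0\le b-w\cdot z\le2\Lambda$ on $Z$. Let $N=O(n)$ be the number of inputs of the circuit $\Gamma$ defining $Z$. Put $q=\lceil2N/\eta\rceil$ and
$$M=\sum_{(z,u):\,\Gamma(z,u)=1}(b-w\cdot z)^q.$$

We first compute $M$ exactly. We have $0\le M<2^B$ for some known $B=O(n^4)$. By the Chinese remainder theorem, it suffices to compute $M$ modulo each of the first $B$ primes. Each such prime $p$ is polynomially bounded.

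The sum $\sigma_p(z)=\sum_i(w_i\bmod p)z_i$ lies between $0$ and $O(np)$. By Lemma 3, applied to the bits of $z$, it has a circuit of size $O(n)$. For each possible value $\sigma$, one query therefore gives the number $N_\sigma$ of accepted pairs $(z,u)$ with $\sigma_p(z)=\sigma$. Then
$$M\equiv\sum_\sigma N_\sigma(b-\sigma)^q\pmod p.$$

Now let $T=b-\min_Zw$, an integer in $[0,2\Lambda]$. Since $T^q\le M\le2^NT^q$ and $N\le q$,
$$T\le\lfloor M^{1/q}\rfloor\le2^{N/q}T\le(1+N/q)T\le T+\eta\Lambda.$$
Return $\operatorname{est}(Z)=b-\lfloor M^{1/q}\rfloor$. ∎

We set $\operatorname{est}(\emptyset)=+\infty$.

## 4. Covering a set by few sums

### 4.1 One block of coordinates

**Lemma 5.** *Let $K\ge1$ and $\rho$ be constants, let $Y\subseteq\{0,\dots,\rho\}^b$ be listed explicitly, and put $Q=(K\rho+1)^b$. In time $Q^2\operatorname{poly}(b)$ we can find $E\subseteq Y^{(K)}$ with*
$$|E|\le1+Q^{1/K}\ln Q,$$
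*and, for every $y\in Y$, elements $y_2,\dots,y_K\in Y$ with $y+y_2+\dots+y_K\in E$.*

*Proof.* Compute $Y^{(1)},\dots,Y^{(K)}$ in turn, keeping one decomposition of each element. Each of these sets has at most $Q$ elements. Say that $f\in Y^{(K)}$ *covers* $y\in Y$ if $f-y\in Y^{(K-1)}$. Repeatedly add to $E$ an element covering as many uncovered points as possible.

Let $U\ne\emptyset$ be the set of uncovered points at some step. At least $|U|^K/Q$ of the $K$-tuples from $U$ have the same sum $f$. Let $U'$ be the set of points occurring in those tuples. Then $|U'|^K\ge|U|^K/Q$, and $f$ covers all of $U'$.

Thus each step covers at least a $Q^{-1/K}$ fraction of the remaining points. After $j$ steps, at most $Q\exp(-jQ^{-1/K})$ remain. This is less than 1 once $j>Q^{1/K}\ln Q$. ∎

### 4.2 A schedule of blocks

Applying Lemma 5 to all $n$ coordinates would take too long, so we apply it block by block. Each application enlarges the entries, so later blocks must be shorter. We need the blocks to exhaust the coordinates while the product of the cover sizes stays small.

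Put
$$K_i=(i+1)^2,\qquad R_0=1,\qquad R_i=K_iR_{i-1}=((i+1)!)^2.$$
For a constant $\rho\ge1$, let $\lambda_i=\lceil\log_2(\rho R_i+1)\rceil$. Since $\lambda_i=O(i\log(i+1))$, the series $\sum_i1/\lambda_i$ diverges. Hence there is a least $m=m(\rho)$, a constant, with $\sum_{i=1}^m\varepsilon/\lambda_i\ge1$.

Partition the coordinates into blocks $B_1,\dots,B_m$, possibly empty, with $|B_i|\le\lceil\varepsilon n/\lambda_i\rceil$. Call this the *schedule for $\rho$*. It satisfies
$$Q_i:=(\rho R_i+1)^{|B_i|}=O(2^{\varepsilon n}).\tag{1}$$
Since $\sum_{i\ge1}1/K_i<0.65$, it also satisfies
$$\prod_{i=1}^m\bigl(1+Q_i^{1/K_i}\ln Q_i\bigr)=O\bigl(n^m2^{0.65\varepsilon n}\bigr)=O(2^{\varepsilon n}).\tag{2}$$

The *$i$-prefix* of a vector is its restriction to $B_1\cup\dots\cup B_i$. We define two constants, both depending only on $\varepsilon$:
$$R=R_{m(1)},\qquad R'=R_{m(R)}.$$

### 4.3 Compressing an explicit list

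**Lemma 6.** *Given an explicit set $P\subseteq\{0,\dots,R\}^n$, we can compute $D\subseteq P^{(R')}$ with $|D|=O(2^{\varepsilon n})$ such that $D$ meets $p+P^{(R'-1)}$ for every $p\in P$. The time is $(|P|+2^{3\varepsilon n})\operatorname{poly}(n)$.*

*Proof.* Use the schedule for $\rho=R$. After stage $i$ we hold, for each $p\in P$, a vector $z_p\in p+P^{(R_i-1)}$. Initially $z_p=p$.

At stage $i$, group the vectors $z_p$ by their $(i-1)$-prefix. Consider a group with prefix $\pi$, and let $Y$ be the set of restrictions of its vectors to $B_i$. Apply Lemma 5 with $K=K_i$, obtaining a set $E$. To each $z_p$ in the group, add $K_i-1$ vectors of the same group so that the restriction of the sum to $B_i$ lies in $E$. All these additions use the vectors as they were before the stage.

The new vector lies in $p+P^{(R_i-1)}$. Its $i$-prefix is $(K_i\pi,f)$ for some $f\in E$. So the number of distinct prefixes grows by a factor of at most $1+Q_i^{1/K_i}\ln Q_i$.

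After the last stage, prefixes are whole vectors. Let $D=\{z_p:p\in P\}$. The size and time bounds follow from (1) and (2). ∎

### 4.4 Covering a minimizer by a light sum

**Lemma 7.** *Let $\eta\in(0,1]$ be a constant. Suppose we are given a nonempty succinct set $X\subseteq\{0,1\}^n$ and a positive integer $\gamma$ of $O(n^3)$ bits that bounds its spread. We can compute $P_X\subseteq X^{(R)}$, with $|P_X|=O(2^{\varepsilon n})$, such that for every minimizer $x$ of $w$ on $X$, some $p\in P_X$ satisfies*
$$p\in x+X^{(R-1)}\qquad\text{and}\qquad w\cdot p\le R\min_Xw+\eta\gamma.$$
*The number of queries and the additional time are at most $2^{3\varepsilon n}\operatorname{poly}(n)$.*

*Proof.* Use the schedule for $\rho=1$, with $m=m(1)$ blocks, and put
$$\delta=\frac{\eta\gamma}{R(m+1)}.$$
Every set that we estimate will be a succinct subset of some $X^{(r)}$ with $r\le R$, so its spread is at most $R\gamma$. Since $\delta/(R\gamma)$ is a constant, Lemma 4 gives estimates with error at most $\delta$. Put $\mu=\operatorname{est}(X)+\delta$, so that
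$$\min_Xw\le\mu\le\min_Xw+\delta.$$

*Construction.* We build lists $L_i$ of $i$-prefixes. The list $L_0$ contains only the empty prefix. For each $\pi\in L_{i-1}$ and each $y\in\{0,\dots,R_{i-1}\}^{B_i}$, let
$$Z(\pi,y)=\{z\in X^{(R_{i-1})}:\ z\text{ has }i\text{-prefix }(\pi,y)\}.$$
Compute
$$Y_\pi=\{y:\ \operatorname{est}(Z(\pi,y))\le R_{i-1}(\mu+(i-1)\delta)\}.$$
Apply Lemma 5 to $Y_\pi$ with $K=K_i$, obtaining $E_\pi$. Put $(K_i\pi,f)$ into $L_i$ for every $f\in E_\pi$. The output is $P_X=L_m$. The size and cost bounds follow from (1) and (2).

By the accuracy of the estimates,
$$\text{for each }y\in Y_\pi\text{, some }z\in Z(\pi,y)\text{ has }w\cdot z\le R_{i-1}(\mu+i\delta).\tag{3}$$
In particular, each member of $L_i$ is the $i$-prefix of a vector in $X^{(R_i)}$. Hence $P_X\subseteq X^{(R)}$.

*Correctness.* Fix a minimizer $x$. We claim that for every $i$ there is a vector $z\in x+X^{(R_i-1)}$ whose $i$-prefix is in $L_i$ and which satisfies $w\cdot z\le R_i(\mu+i\delta)$.

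For $i=0$, take $z=x$. Suppose that $z$ satisfies the claim for $i-1$, with prefix $\pi\in L_{i-1}$, and let $y$ be its restriction to $B_i$. Then $\operatorname{est}(Z(\pi,y))\le w\cdot z$, so $y\in Y_\pi$. By Lemma 5, there are $y_2,\dots,y_{K_i}\in Y_\pi$ with
$$f:=y+y_2+\dots+y_{K_i}\in E_\pi.$$
Choose $z_j\in Z(\pi,y_j)$ as in (3). The sum $z+z_2+\dots+z_{K_i}$ lies in $x+X^{(R_i-1)}$. Its $i$-prefix is $(K_i\pi,f)\in L_i$, and its weight is at most $R_i(\mu+i\delta)$. This proves the claim.

For $i=m$, the vector belongs to $P_X$ and has weight at most
$$R\bigl(\min_Xw+(m+1)\delta\bigr)=R\min_Xw+\eta\gamma.\qquad∎$$

The constants $R$ and $R'$ do not depend on $\eta$. We may therefore choose $\eta$ small enough to offset the loss of accuracy caused by compression.

## 5. Proof of Theorem 2

Fix an optimal point $x^*\in F$, and let $\mathrm{OPT}=w\cdot x^*$. Put $c=RR'$ and $\eta=1/(4R')$. For $a\in F^{(c)}$, define
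$$F_a=\{x\in F:\ a-x\in F^{(c-1)}\}.$$
This set is nonempty. It is succinct, with a circuit consisting of $c$ copies of the input circuit and a test that their inputs sum to $a$. Every point of $F$ has weight at least $\mathrm{OPT}$, so
$$0\le w\cdot x-\mathrm{OPT}\le w\cdot a-c\,\mathrm{OPT}\qquad\text{for all }x\in F_a.\tag{4}$$

The algorithm works in rounds. A round starts with a power of two $\gamma\ge1$ and a family $\mathcal X$ satisfying three conditions:

- **(i)** $|\mathcal X|=O(2^{\varepsilon n})$, and each member is $F$ or a set $F_a$.
- **(ii)** Every point of every member has weight at most $\mathrm{OPT}+\gamma$.
- **(iii)** Some member contains $x^*$.

Initially $\mathcal X=\{F\}$, and $\gamma$ is the least power of two that is at least $1+\sum_i|w_i|$. By (ii), every member has spread at most $\gamma$. A round has three steps.

**Refine.** Apply Lemma 7 to each $X\in\mathcal X$, and let $P\subseteq F^{(R)}$ be the union of the outputs. By (iii), some $p^*\in P$ satisfies
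$$p^*\in x^*+F^{(R-1)},\qquad w\cdot p^*\le R\,\mathrm{OPT}+\eta\gamma.$$

**Prune.** Let $P'=\{p\in P:\ w\cdot p\le\min_Pw+\eta\gamma\}$. We have
$$R\,\mathrm{OPT}\le\min_Pw\le R\,\mathrm{OPT}+\eta\gamma.$$
Hence $p^*\in P'$, and every point of $P'$ has weight at most $R\,\mathrm{OPT}+2\eta\gamma$.

**Compress.** Apply Lemma 6 to $P'$, obtaining $D\subseteq(P')^{(R')}\subseteq F^{(c)}$. Replace $\mathcal X$ by $\{F_a:a\in D\}$.

The new family satisfies (i) by Lemma 6. Every $a\in D$ has
$$w\cdot a\le c\,\mathrm{OPT}+2R'\eta\gamma=c\,\mathrm{OPT}+\gamma/2,$$
so (4) gives (ii) with $\gamma/2$ in place of $\gamma$. Finally, some $a\in D$ lies in
$$p^*+(P')^{(R'-1)}\subseteq x^*+F^{(c-1)}.$$
For this $a$ we have $x^*\in F_a$, which gives (iii). We now halve $\gamma$ and repeat.

After the round with $\gamma=1$, every point of every member has weight at most $\mathrm{OPT}+1/2$. By integrality, all these points are optimal. We find one with $O(n)$ queries and return it.

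There are $O(n^3)$ rounds. By (i), the bounds on list sizes and query sizes are the same in every round. Each round uses at most $2^{4\varepsilon n}\operatorname{poly}(n)$ queries and additional time. Each query takes time $O(2^{\varepsilon n})$, so the total is $O(2^{6\varepsilon n})$, apart from the polynomial-time preprocessing of the weights. Since $\varepsilon$ was arbitrary, Theorem 2 follows. ∎

## 6. Proof of Theorem 1

Assume $k\ge1$. We reduce each problem to $O^*(2^{2\varepsilon k})$ instances of Theorem 2 with circuits of size $O(k)$. Each instance takes time $O^*(2^{\varepsilon k})$, and we return the lightest solution found. By Lemma 3, a cardinality constraint on $O(k)$ variables costs $O(k)$ gates.

### 6.1 Vertex Cover

We use the standard branching on vertices of large degree.

**Lemma 8.** *There is a constant $\Delta$ such that, given $G$ and $k$, we can list at most $2^{\varepsilon k}$ vertex sets $C$ in time $O^*(2^{\varepsilon k})$ with the following properties. Each listed $C$ has at most $k$ vertices, and $G-C$ has at most $\Delta k$ edges. Every vertex cover of size at most $k$ contains a listed set.*

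*Proof.* Choose $\Delta$ with $2^{-\varepsilon}+2^{-\varepsilon\Delta}\le1$, and start with $C=\emptyset$. While $G-C$ has a vertex $v$ of degree greater than $\Delta$, branch by adding to $C$ either $v$ or all its neighbours in $G-C$. Abandon a branch when $|C|>k$.

The budget $k-|C|$ drops by 1 in one branch and by more than $\Delta$ in the other. The choice of $\Delta$ gives the bounds on the time and the number of leaves. At a leaf, $G-C$ has maximum degree at most $\Delta$. If it has more than $\Delta k$ edges, it has no cover of size at most $k$, and we discard the leaf. ∎

For each listed $C$, take one variable per non-isolated vertex of $G-C$. A circuit of size $O(k)$ checks that at most $k-|C|$ vertices are chosen and that they cover $G-C$. Apply Theorem 2 if the circuit is satisfiable, and add $C$ to the result. Weights are nonnegative, so ignoring isolated vertices loses nothing. This proves Theorem 1 for WVC.

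### 6.2 Hitting Set

We use the sparsification procedure of Impagliazzo, Paturi and Zane [14] and adapt its analysis to the parameter $k$. For an integer $\alpha\ge d$, to be chosen later, define
$$\beta_0=\theta_0=1,\qquad\beta_j=(1+2\theta_{j-1})\beta_{j-1},\qquad\theta_j=\alpha\beta_j\quad(j\ge1).$$

We maintain a family of nonempty sets of size at most $d$, always deleting any member that properly contains another. For $1\le i<j\le d$, a *$(j,i)$-flower* consists of a set $H$ of size $j-i$ and at least $\theta_i$ members of size $j$ containing $H$. Its *petals* are those members with $H$ removed.

While a flower exists, choose one with $j$ least and, subject to that, $i$ least. Branch by adding to the family either $H$ or all the petals. A set hits the old family if and only if it hits one of the two new families. Each added set is a proper subset of a member, so it is new and is not immediately deleted.

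*Claim.* At all times, each element $v$ lies in at most $2\theta_{j-1}$ added members of size $j$.

This is clear for $j=1$. For $j\ge2$, consider a step that adds sets of size $j$. It uses a flower whose members have size $j'>j$. So there is no $(j,j-1)$-flower before the step, and $v$ lies in fewer than $\theta_{j-1}$ members of size $j$. Adding $H$ raises this number by at most one. If petals are added, fewer than $\theta_{j-1}$ of them contain $v$. Otherwise $H\cup\{v\}$ would give a $(j',j-1)$-flower, contrary to the choice of $i$. This proves the claim.

Consider a path in the search tree ending at a family that has a hitting set of size at most $k$. Let $A_j$ count the sets of size at most $j$ added along the path. By the claim, at most $2\theta_{j-1}k$ added sets of size $j$ remain at the end, and each smaller added set deletes at most $2\theta_{j-1}$ added sets of size $j$. Therefore
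$$A_j-A_{j-1}\le2\theta_{j-1}(k+A_{j-1}).$$
By induction, $k+A_j\le\beta_jk$.

The path thus has length at most $\beta_dk$. For each $i$, at most $\beta_ik/\theta_i=k/\alpha$ of its steps add petals of size $i$. We may therefore abandon any path that is longer than $\beta_dk$ or has more than $dk/\alpha$ petal steps. The remaining tree has at most
$$(\beta_dk+1)\sum_{r\le dk/\alpha}\binom{\beta_dk}{r}\le(\beta_dk+1)\left(\frac{\mathrm e\,\alpha\beta_d}{d}\right)^{dk/\alpha}$$
nodes. For fixed $d$, the number $\beta_d$ is a polynomial in $\alpha$. So this bound is $O^*(2^{\varepsilon k})$ for a large enough constant $\alpha$.

At a leaf with no flower, each element lies in at most $\theta_{j-1}$ members of size $j$. If the family has more than $k\sum_{j<d}\theta_j$ members, it has no hitting set of size at most $k$, and we discard it. Otherwise it involves $O(k)$ elements, and a circuit of size $O(k)$ recognizes its hitting sets of size at most $k$ on those elements. This proves Theorem 1 for W$d$HS.

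### 6.3 Edge Dominating Set

An edge set $M$ is dominating exactly when its set of endpoints $V(M)$ is a vertex cover. Apply Lemma 8 with budget $2k$ and with $\varepsilon/2$ in place of $\varepsilon$. Fix a listed set $C$. Let $T$ consist of $C$ and the non-isolated vertices of $G-C$. Then $|T|\le\tau k$, where $\tau=2+4\Delta$.

Call $M$ *feasible* if $|M|\le k$ and $V(M)$ contains $C$ and covers $G-C$. Every feasible set is dominating, and every dominating set of at most $k$ edges is feasible for some listed $C$.

It remains to restrict attention to $O(k)$ candidate edges. We use a fingerprint argument in the style of Kleitman and Winston [15]. Container methods are applied to Set Cover and Hamiltonicity in [16].

**Small pieces of the optimum.** Number the edges $e_1,e_2,\dots$ and give $e_i$ the key $(w(e_i),2^i)$. Order edge sets lexicographically by the sum of their keys. This order is total, and every key is lexicographically positive. Assume a feasible set exists, and let $M^*$ be the least one.

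For $A\subseteq T$, let $M(A,i)$ be the least set of at most $i$ edges whose endpoints include $A$, if there is one. These sets can be computed by dynamic programming. We have $M(\emptyset,i)=\emptyset$. For any $v\in A$ and $i\ge1$, the set $M(A,i)$ is the least of the sets $\{e\}\cup M(A\setminus e,i-1)$ over edges $e\ni v$.

Choose a constant $\delta\in(0,1)$ so small that $h=(2\tau/\delta)^2$ satisfies $\delta\log_2(2h)\le\varepsilon$. Put $j=\lceil\delta k\rceil\le k$, and compute
$$\mathcal H=\{M(A,j):\ A\subseteq T,\ |A|\le2j\}.$$
The number of sets $A$, and hence $|\mathcal H|$, is at most $(\mathrm e\tau k/2j)^{2j}<h^j$.

If $|M^*|\le j$, then $M^*=M(V(M^*)\cap T,j)$, so checking the members of $\mathcal H$ finds it. Suppose that $|M^*|>j$. Then every $j$-element subset $J$ of $M^*$ belongs to $\mathcal H$. Indeed, if $J\ne M(V(J)\cap T,j)$, replacing $J$ by that set would give a feasible set preceding $M^*$.

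**Candidate edges.** For an edge set $J$, let $\mathcal H_J$ consist of the members of $\mathcal H$ that contain $J$. Whenever $\mathcal H_J\ne\emptyset$, define
$$E_J=\{e:\ |\mathcal H_{J\cup\{e\}}|\ge|\mathcal H_J|/h\}.$$
Clearly $J\subseteq E_J$. Each member of $\mathcal H$ has at most $j$ edges, so double counting gives $|E_J|\le hj=O(k)$. There are at most $2^j|\mathcal H|\le(2h)^j=O(2^{\varepsilon k})$ such sets $J$, and all the sets $E_J$ can be computed in time $O^*(2^{2\varepsilon k})$.

Some $E_J$ contains $M^*$. To see this, start with $J=\emptyset$. While $M^*\not\subseteq E_J$, add to $J$ an edge of $M^*\setminus E_J$. Each step enlarges $J$ and divides $|\mathcal H_J|$ by more than $h$. After $j$ steps we would have $|\mathcal H_J|<1$. This is impossible, since $J$ would then be a $j$-element subset of $M^*$ and so belong to $\mathcal H$.

For each $J$, take one variable per edge of $E_J$. A circuit of size $O(k)$ determines which vertices of $T$ are endpoints of chosen edges and checks feasibility. Applying Theorem 2 to these circuits finds a minimum-weight feasible set. This completes the proof of Theorem 1. ∎
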